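\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, fullpage, hyperref}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{A short proof of the edge and bulk limits for the canonical Moshe--Neuberger--Shapiro model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the limit theorems of Liechty and Wang for $n$ free fermions in a quadratic well at positive temperature. Every correlation function of this canonical ensemble is shown to lie between those of two grand canonical ensembles with explicit fugacities. The scaling limits of both bounds follow from Mehler's formula and the continuity theorem for moment generating functions. A single computation gives the Tracy--Widom and crossover distributions at the edge, and the sine and interpolating processes in the bulk. No steepest descent analysis and no asymptotics of Hermite polynomials are used.
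\end{abstract}

\section{Introduction}

Moshe, Neuberger and Shapiro \cite{MNS} introduced a random matrix model whose eigenvalues are distributed like $n$ free fermions in a quadratic well at temperature $T$. We call it the MNS model. If the number of particles is suitably randomized, one obtains the grand canonical ensemble, a determinantal point process whose scaling limits were found by Johansson \cite{Johansson}. The canonical ensemble, in which $n$ is fixed, is not determinantal. Its limits were derived in the physics literature by Dean, Le Doussal, Majumdar and Schehr \cite{DLMS}, and proved by Liechty and Wang \cite[Theorems 2 and 3]{LW}. We know of no other proof of these two theorems.

The proof in \cite{LW} starts from a contour integral over a complex fugacity. At the edge it uses the triple product identity, Poisson summation, and a bound on a regularized determinant where the contour passes near the poles of the kernel. In the bulk it uses a separate steepest descent analysis. In both cases the kernel is cut into several sums, which are estimated by uniform asymptotics of Hermite functions.

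In this paper we prove both theorems in full from two short lemmas, each of which rests on positivity. The first replaces the contour integral by a two-sided inequality that holds for every $n$ and involves only positive fugacities. The second obtains the limit of the kernel from its Laplace transform in the energy, which is an explicit Gaussian.

\subsection{Notation}

Throughout, $T > 0$ and $q = e^{-1/T}$. The orthonormal Hermite functions are
\[
  \varphi_k(x) = (\sqrt{2\pi}\, k!)^{-1/2} H_k(x) e^{-x^2/4}, \qquad k = 0, 1, 2, \dotsc,
\]
where $H_k$ is the monic orthogonal polynomial of degree $k$ for the weight $e^{-x^2/2}$. We refer to the indices $k$ as levels, and the letters $I, J, S$ always denote finite sets of levels. For $J = \{k_1 < \dotsb < k_m\}$ let
\[
  w(J) = q^{k_1 + \dotsb + k_m}, \qquad D_J(x_1, \dotsc, x_m) = \det(\varphi_{k_i}(x_j))_{i,j=1}^m .
\]

\subsection{Definition of the MNS model}

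The MNS model is the probability measure $\Prob_n$ on $\R^n$ with density
\begin{equation} \label{eq:density}
  P_n(x_1, \dotsc, x_n) = \frac{1}{n!\, Z_n} \sum_{|S| = n} w(S) D_S(x_1, \dotsc, x_n)^2, \qquad Z_n = \sum_{|S| = n} w(S).
\end{equation}
Its correlation functions are
\[
  R^{(m)}_n(x_1, \dotsc, x_m) = \frac{n!}{(n-m)!} \int_{\R^{n-m}} P_n(x_1, \dotsc, x_n)\, dx_{m+1} \dotsm dx_n
\]
for $m \le n$, and $R^{(m)}_n = 0$ for $m > n$. For a measurable set $B \subseteq \R$, expanding $\prod_i (1 - \chi_B(x_i))$ gives
\begin{equation} \label{eq:incl_excl}
  \Prob_n(\text{no particle in } B) = 1 + \sum_{m \ge 1} \frac{(-1)^m}{m!} \int_{B^m} R^{(m)}_n(x_1, \dotsc, x_m)\, dx_1 \dotsm dx_m .
\end{equation}
The Fredholm determinant $\det(I - K)_{L^2(B)}$ of a kernel $K$ is the same series with $\det(K(x_i, x_j))_{i,j=1}^m$ in place of $R^{(m)}_n$.

The kernel of the grand canonical ensemble with fugacity $z$ is
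\begin{equation} \label{eq:kernel}
  K(x, y; z) = \sum_{k=0}^\infty p_k(z) \varphi_k(x) \varphi_k(y), \qquad p_k(z) = \frac{q^k z}{1 + q^k z}.
\end{equation}
We use \eqref{eq:kernel} only as a definition, and assume no result about that ensemble.

\subsection{Statement of results}

Our first result compares the two ensembles at finite $n$.

\begin{thm} \label{thm:comparison}
  Let $z_l = q^{1-l}(1 - q^l)$. For all $q \in (0,1)$, $1 \le m \le n$ and $x_1, \dotsc, x_m \in \R$,
  \begin{equation} \label{eq:comparison}
    \det(K(x_i, x_j; z_{n-m+1}))_{i,j=1}^m \le R^{(m)}_n(x_1, \dotsc, x_m) \le \det(K(x_i, x_j; z_{n+1}))_{i,j=1}^m .
  \end{equation}
\end{thm}

The limits at the edge are described by the kernels
\[
  K_{\mathrm{Airy}}(\xi, \eta) = \int_{-\infty}^0 \Ai(\xi - r) \Ai(\eta - r)\, dr, \qquad
  K_{\mathrm{cross}}(\xi, \eta; c) = \int_{-\infty}^\infty \frac{\Ai(\xi - r) \Ai(\eta - r)}{1 + e^{cr}}\, dr .
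\]
Their Fredholm determinants on $L^2(t, \infty)$ are the Tracy--Widom distribution $F_{\mathrm{GUE}}(t)$ and the crossover distribution $F_{\mathrm{cross}}(t; c)$. In the next two theorems $T$ may depend on $n$.

\begin{thm} \label{thm:edge}
  Let $t \in \R$ and $s_n = 2\sqrt{n} + t n^{-1/6}$.
  \begin{enumerate}[label=(\alph*)]
  \item If $n^{1/3}/T \to \infty$, in particular if $q$ is fixed, then
    \[
      \lim_{n \to \infty} \Prob_n(\max(x_1, \dotsc, x_n) \le s_n) = F_{\mathrm{GUE}}(t).
    \]
  \item If $n^{1/3}/T \to c \in (0, \infty)$, in particular if $q = \exp(-cn^{-1/3})$, then
    \[
      \lim_{n \to \infty} \Prob_n(\max(x_1, \dotsc, x_n) \le s_n) = F_{\mathrm{cross}}(t; c).
    \]
  \end{enumerate}
\end{thm}

The limits in the bulk are described by the kernels
\[
  K_{\sin}(\xi, \eta) = \frac{\sin \pi(\xi - \eta)}{\pi(\xi - \eta)}, \qquad
  K_{\mathrm{inter}}(\xi, \eta; a) = \int_0^\infty \frac{\cos(\pi(\xi - \eta) u)}{1 + a e^{u^2}}\, du .
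\]

\begin{thm} \label{thm:bulk}
  Fix $m \ge 1$ and $x, \xi_1, \dotsc, \xi_m \in \R$, and let $x_i = 2x\sqrt{n} + \kappa \xi_i/\sqrt{n}$ with $\kappa$ as below.
  \begin{enumerate}[label=(\alph*)]
  \item Suppose $n/T \to \infty$, which holds if $q$ is fixed. If $|x| < 1$ and $\kappa = \pi/\sqrt{1 - x^2}$, then
    \[
      \lim_{n \to \infty} \left( \frac{\kappa}{\sqrt{n}} \right)^m R^{(m)}_n(x_1, \dotsc, x_m) = \det(K_{\sin}(\xi_i, \xi_j))_{i,j=1}^m .
    \]
  \item Suppose $n/T \to c \in (0, \infty)$, which holds if $q = e^{-c/n}$. If $\kappa = \pi\sqrt{c}$, then
    \[
      \lim_{n \to \infty} \left( \frac{\kappa}{\sqrt{n}} \right)^m R^{(m)}_n(x_1, \dotsc, x_m) = \det \left( K_{\mathrm{inter}} \Big( \xi_i, \xi_j; \frac{e^{cx^2}}{e^c - 1} \Big) \right)_{i,j=1}^m .
    \]
  \end{enumerate}
\end{thm}

\begin{rmk}
  \begin{enumerate}[label=(\roman*)]
  \item For the four particular choices of $q$, these are Theorems 2 and 3 of \cite{LW}. The intermediate temperatures, $1 \ll T \ll n^{1/3}$ at the edge and $1 \ll T \ll n$ in the bulk, require no extra work.
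  \item The contour integral formulas of \cite[Theorem 1]{LW} are not needed, but they follow in a few lines from Section \ref{sec:comparison}; see Appendix \ref{sec:contour}. We do not discuss the multi-time formulas or the interacting particle systems that also appear in \cite{LW}.
  \end{enumerate}
\end{rmk}

\subsection{Related methods}

Equivalence of ensembles for determinantal processes has been proved in other settings by asymptotic methods \cite{TI, BAT}. For the periodic Schur process the two ensembles differ by an independent random shift \cite{Borodin, BB}. The ingredients of Theorem \ref{thm:comparison} are classical: Newton's inequalities, and the partition functions with some levels removed, for which see \cite[Formulas (13) and (22)]{BYD}. The case $m = 1$ also follows from the known recursion for occupation numbers \cite[Formula (36)]{BYD} and their monotonicity in $n$. That monotonicity, and other finite-size bounds, are discussed in \cite{RS} in the language of rejective sampling. For bosons, related finite-size inequalities appear in \cite{Suto, DSY}. We are not aware of an earlier statement of \eqref{eq:comparison}.

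The idea of reading off the bulk and edge kernels from the short-time propagator is taken from \cite{DLMS}, where the Laplace transform is inverted formally. We justify this step by positivity, as in Karamata's Tauberian theorem \cite[Chapter XIII]{Feller}. Bounding the Fermi factor by an exponential and then applying Hadamard's inequality is a device that Johansson \cite[Section 2]{Johansson} used for the limiting kernel. At zero temperature, other approaches that avoid eigenfunction asymptotics are given in \cite{Bornemann, DL}.

\subsection*{Outline}

Theorems \ref{thm:comparison}, \ref{thm:edge} and \ref{thm:bulk} are proved in Sections \ref{sec:comparison}, \ref{sec:edge} and \ref{sec:bulk}. The kernel is analyzed once, in Section \ref{subsec:kernel}, for both the edge and the bulk. Appendix \ref{sec:contour} recovers the contour integral formulas.

\section{Proof of Theorem \ref{thm:comparison}} \label{sec:comparison}

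\subsection{Correlation functions}

Let $\mathcal{S}$ be a random set of $n$ levels with $\Prob(\mathcal{S} = S) = w(S)/Z_n$. Expand $D_S$ along its first $m$ columns. The complementary minors $D_{S \setminus J}$ are orthogonal in $L^2(\R^{n-m})$, and each has squared norm $(n-m)!$. Hence
\[
  \frac{1}{(n-m)!} \int_{\R^{n-m}} D_S(x_1, \dotsc, x_n)^2\, dx_{m+1} \dotsm dx_n = \sum_{J \subseteq S,\ |J| = m} D_J(x_1, \dotsc, x_m)^2,
\]
and averaging over $S$ gives
\begin{equation} \label{eq:R_expansion}
  R^{(m)}_n(x_1, \dotsc, x_m) = \sum_{|J| = m} \Prob(J \subseteq \mathcal{S})\, D_J(x_1, \dotsc, x_m)^2 .
\end{equation}
On the other hand, the Cauchy--Binet formula gives
\begin{equation} \label{eq:K_expansion}
  \det(K(x_i, x_j; z))_{i,j=1}^m = \sum_{|J| = m} \Big( \prod_{k \in J} p_k(z) \Big) D_J(x_1, \dotsc, x_m)^2 .
\end{equation}
The series converge absolutely, because $p_k(z) = O(q^k)$ and $\sum_k q^k \varphi_k(x)^2 < \infty$ by \eqref{eq:Mehler} below. Since $D_J^2 \ge 0$, it suffices to compare the coefficients in \eqref{eq:R_expansion} and \eqref{eq:K_expansion}. Theorem \ref{thm:comparison} therefore follows from the next lemma.

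\subsection{Occupation probabilities}

\begin{lem} \label{lem:occupation}
  If $1 \le |J| \le m \le n$, then
  \[
    \prod_{k \in J} p_k(z_{n-m+1}) \le \Prob(J \subseteq \mathcal{S}) \le \prod_{k \in J} p_k(z_{n+1}).
  \]
\end{lem}

\begin{proof}
  For any finite $J$ and $l \ge 0$ put
  \[
    Z^J_l = \sum_{|S| = l,\ S \cap J = \emptyset} w(S), \qquad z^J_l = \frac{Z^J_{l-1}}{Z^J_l},
  \]
  with $Z^J_{-1} = 0$. Lowering each nonzero level of $S$ by one shows that $Z_l = q^l Z_l + q^{l-1} Z_{l-1}$, where the two terms come from $0 \notin S$ and $0 \in S$. Thus $z^\emptyset_l = z_l$.

  Newton's inequality $Z^J_{l-1} Z^J_{l+1} \le (Z^J_l)^2$ says that $z^J_l$ is nondecreasing in $l$. (To verify it, write each side as a sum over pairs of sets and fix their union and intersection. If these differ by $2d$ levels, there are $\binom{2d}{d-1}$ pairs on the left and $\binom{2d}{d}$ on the right, all of the same weight.)

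  Let $k \in J$ and $I = J \setminus \{k\}$. Then $Z^I_l = Z^J_l + q^k Z^J_{l-1}$, so for $l \ge 1$
  \[
    z^I_l = \frac{Z^J_l\, z^J_l + q^k Z^J_{l-1}\, z^J_{l-1}}{Z^J_l + q^k Z^J_{l-1}} \in [z^J_{l-1}, z^J_l].
  \]
  Hence $z^I_l \le z^J_l \le z^I_{l+1}$, and by induction on $|J|$,
  \begin{equation} \label{eq:interlacing}
    z_l \le z^J_l \le z_{l + |J|}.
  \end{equation}

  Now take $l = n - |J| + 1$. Since $\Prob(J \subseteq \mathcal{S}) = w(J) Z^J_{n - |J|}/Z_n$, and likewise for $I$,
  \[
    \frac{\Prob(J \subseteq \mathcal{S})}{\Prob(I \subseteq \mathcal{S})} = \frac{q^k Z^J_{l-1}}{Z^J_l + q^k Z^J_{l-1}} = p_k(z^J_l).
  \]
  By \eqref{eq:interlacing} we have $z_{n-m+1} \le z^J_l \le z_{n+1}$. As $p_k$ is increasing on $(0, \infty)$, the lemma follows by removing the elements of $J$ one at a time.
\end{proof}

\section{Proof of Theorem \ref{thm:edge}} \label{sec:edge}

We quote two classical results. The first is Mehler's formula \cite[18.18.28]{NIST}: for $\tau > 0$ and $x, y \in \R$,
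\begin{equation} \label{eq:Mehler}
  \sum_{k=0}^\infty e^{-\tau k} \varphi_k(x) \varphi_k(y) = \frac{1}{\sqrt{2\pi(1 - e^{-2\tau})}} \exp \left( -\frac{(x+y)^2}{8} \tanh \frac{\tau}{2} - \frac{(x-y)^2}{8} \coth \frac{\tau}{2} \right).
\end{equation}
The second is the continuity theorem \cite{Curtiss}: if real random variables satisfy $\E e^{uY_n} \to \E e^{uY} < \infty$ for all $u$ in a neighborhood of $0$, then $Y_n \to Y$ in distribution.

\subsection{Preliminary estimates of the kernel} \label{subsec:kernel}

We look near a point $X$, and measure energy in units of $N$ and length in units of $N^{-1/2}$. The numbers $X \in \R$ and $N, T, z > 0$ may all depend on $n$. Let
\[
  \psi_k(\xi) = N^{-1/4} \varphi_k \Big( X + \frac{\xi}{\sqrt{N}} \Big), \qquad r_k = \frac{k - X^2/4}{N},
\]
and define the rescaled slope of the potential, inverse temperature and chemical potential by
\[
  \gamma_n = \frac{X}{2N^{3/2}}, \qquad c_n = \frac{N}{T}, \qquad b_n = \frac{T \log z - X^2/4}{N}.
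\]
Write $f_c(r) = 1/(1 + e^{cr})$ for $0 < c < \infty$, and $f_\infty = \chi_{(-\infty, 0)}$. The rescaled kernel is then
\begin{equation} \label{eq:K_tilde}
  \tilde{K}_n(\xi, \eta; z) := \frac{1}{\sqrt{N}} K \Big( X + \frac{\xi}{\sqrt{N}}, X + \frac{\eta}{\sqrt{N}}; z \Big) = \sum_{k=0}^\infty f_{c_n}(r_k - b_n) \psi_k(\xi) \psi_k(\eta).
\end{equation}
Its limits are expressed through the two densities
\[
  \rho_0(r; \xi, \eta) = \frac{\cos(\sqrt{r}(\xi - \eta))}{2\pi\sqrt{r}} \chi_{(0, \infty)}(r), \qquad \rho_1(r; \xi, \eta) = \Ai(\xi - r) \Ai(\eta - r).
\]
Both satisfy $2|\rho_\gamma(r; \xi, \eta)| \le \rho_\gamma(r; \xi, \xi) + \rho_\gamma(r; \eta, \eta)$. For $s > 0$ and $\gamma \in \{0, 1\}$ their Laplace transforms are
\begin{equation} \label{eq:L_limit}
  L(s; \xi, \eta) := \int_\R e^{-sr} \rho_\gamma(r; \xi, \eta)\, dr = \frac{1}{\sqrt{4\pi s}} \exp \left( \frac{\gamma^2 s^3}{12} - \frac{\gamma s (\xi + \eta)}{2} - \frac{(\xi - \eta)^2}{4s} \right).
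\end{equation}
For $\gamma = 0$ this is a Gaussian integral in $v = \sqrt{r}$. For $\gamma = 1$ it is a known identity \cite{Okounkov}, \cite[Formula (2.1)]{Johansson}, which can be checked as follows. The Airy integral along $\R + is/2$ reads
\[
  e^{-sr/2} \Ai(\xi - r) = \frac{1}{2\pi} \int_\R e^{-irv} h_\xi(v)\, dv, \qquad h_\xi(v) = e^{i(v + is/2)^3/3 + i\xi(v + is/2)}.
\]
Since $h_\xi(v) \overline{h_\eta(v)} = e^{s^3/12 - s(\xi + \eta)/2} e^{-sv^2 + iv(\xi - \eta)}$, Plancherel's theorem reduces \eqref{eq:L_limit} to the same Gaussian integral.

\begin{lem} \label{lem:kernel}
  Suppose that $N \to \infty$, $\gamma_n \to \gamma \in \{0, 1\}$, $c_n \to c \in (0, \infty]$ and $b_n \to b \in \R$.
  \begin{enumerate}[label=(\alph*)]
  \item \label{enu:limit} For all $\xi, \eta \in \R$,
    \[
      \lim_{n \to \infty} \tilde{K}_n(\xi, \eta; z) = \int_\R f_c(r - b) \rho_\gamma(r; \xi, \eta)\, dr .
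    \]
  \item \label{enu:tail} If $\gamma = 1$ and $t \in \R$, there are $C, \delta > 0$ such that $\tilde{K}_n(\xi, \xi; z) \le C e^{-\delta \xi}$ for all large $n$ and all $\xi \ge t$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For $s > 0$ put $\sigma = 2N \tanh(s/(2N))$. Mehler's formula with $\tau = s/N$ becomes
  \begin{multline} \label{eq:L_n}
    L_n(s; \xi, \eta) := \sum_{k=0}^\infty e^{-s r_k} \psi_k(\xi) \psi_k(\eta) = \frac{1}{\sqrt{2\pi N (1 - e^{-2s/N})}} \\
    \times \exp \left( \gamma_n^2 N^2 (s - \sigma) - \frac{\gamma_n \sigma (\xi + \eta)}{2} - \frac{\sigma (\xi + \eta)^2}{16 N^2} - \frac{(\xi - \eta)^2}{4\sigma} \right).
  \end{multline}
  Since $\sigma = s - s^3/(12N^2) + O(N^{-4})$, comparison with \eqref{eq:L_limit} shows that
  \begin{equation} \label{eq:L_convergence}
    \lim_{n \to \infty} L_n(s; \xi, \eta) = L(s; \xi, \eta).
  \end{equation}
  Fix $\theta \in (0, c)$, and let $n$ be so large that $c_n \ge \theta$. Then $f_{c_n}(r) \le \min(1, e^{-c_n r}) \le e^{-\theta r}$ for all real $r$, and so
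  \begin{equation} \label{eq:g_bound}
    0 \le g_n(r) := e^{\theta r} f_{c_n}(r - b_n) \le e^{\theta b_n}.
  \end{equation}

  We prove part \ref{enu:tail} first. By \eqref{eq:g_bound}, and by \eqref{eq:L_n} with $s = \theta$,
  \[
    \tilde{K}_n(\xi, \xi; z) \le e^{\theta b_n} L_n(\theta; \xi, \xi) \le e^{\theta b_n} L_n(\theta; 0, 0)\, e^{-\gamma_n \sigma \xi}.
  \]
  The factor $e^{\theta b_n} L_n(\theta; 0, 0)$ converges and $\gamma_n \sigma \to \theta$, so the claim holds with $\delta = \theta/2$.

  For part \ref{enu:limit}, fix $\xi, \eta$ and consider the positive measures
  \[
    \nu_n = \sum_{k=0}^\infty (\psi_k(\xi) + \psi_k(\eta))^2 \delta_{r_k}, \qquad
    d\nu = \big( \rho_\gamma(r; \xi, \xi) + 2\rho_\gamma(r; \xi, \eta) + \rho_\gamma(r; \eta, \eta) \big) dr .
  \]
  By \eqref{eq:L_convergence}, for every $s > 0$,
  \[
    \Lambda_n(s) := \int e^{-sr} d\nu_n \longrightarrow \Lambda(s) := \int e^{-sr} d\nu \in (0, \infty).
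  \]
  Let $Y_n$ and $Y$ have the laws $e^{-\theta r} d\nu_n/\Lambda_n(\theta)$ and $e^{-\theta r} d\nu/\Lambda(\theta)$. For $|u| < \theta$ we have $\E e^{uY_n} = \Lambda_n(\theta - u)/\Lambda_n(\theta) \to \E e^{uY}$, so $Y_n \to Y$ in distribution. Coupling the variables through their quantile functions, we may assume that $Y_n \to Y$ almost surely. Since $Y$ has a density, $Y \ne b$ almost surely. Hence $g_n(Y_n) \to e^{\theta Y} f_c(Y - b)$ almost surely, also when $c = \infty$. By \eqref{eq:g_bound} and bounded convergence,
  \[
    \tilde{K}_n(\xi, \xi; z) + 2\tilde{K}_n(\xi, \eta; z) + \tilde{K}_n(\eta, \eta; z) = \Lambda_n(\theta)\, \E g_n(Y_n) \longrightarrow \int f_c(r - b)\, d\nu .
  \]
  Taking $\xi = \eta$ proves part \ref{enu:limit} on the diagonal. Subtracting the two diagonal terms then proves it in general.
\end{proof}

We apply the lemma to the two fugacities in Theorem \ref{thm:comparison}. Both have the form $z = z_{n+j}$ with $j$ a fixed integer, and for such $z$
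\begin{equation} \label{eq:b_n}
  b_n = \frac{n + j - 1 - X^2/4}{N} + \frac{1}{c_n} \log \left( 1 - e^{-c_n (n+j)/N} \right).
\end{equation}

\subsection{Gap probability for the rightmost particle}

We prove both parts of Theorem \ref{thm:edge} together, with $c = \infty$ in part (a). Take $X = 2\sqrt{n}$ and $N = n^{1/3}$. Then $\gamma_n = 1$ and $c_n \to c$, and \eqref{eq:b_n} gives $b_n \to 0$ for every fixed $j$. By Lemma \ref{lem:kernel}\ref{enu:limit}, $\tilde{K}_n(\xi, \eta; z_{n+j})$ tends to
\[
  A(\xi, \eta) = \int_\R f_c(r) \Ai(\xi - r) \Ai(\eta - r)\, dr,
\]
which is $K_{\mathrm{Airy}}(\xi, \eta)$ if $c = \infty$ and $K_{\mathrm{cross}}(\xi, \eta; c)$ otherwise. After rescaling, the two bounds in \eqref{eq:comparison} thus have the same limit. For each $m$ we obtain the pointwise convergence
\[
  \tilde{R}^{(m)}_n(\xi_1, \dotsc, \xi_m) := n^{-m/6} R^{(m)}_n \big( X + \xi_1 n^{-1/6}, \dotsc, X + \xi_m n^{-1/6} \big) \longrightarrow \det(A(\xi_i, \xi_j))_{i,j=1}^m .
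\]
The upper bound in \eqref{eq:comparison} is the determinant of a positive semidefinite matrix, and its fugacity does not depend on $m$. So Hadamard's inequality and Lemma \ref{lem:kernel}\ref{enu:tail} give, for large $n$, all $m \ge 1$ and all $\xi_1, \dotsc, \xi_m \ge t$,
\[
  0 \le \tilde{R}^{(m)}_n(\xi_1, \dotsc, \xi_m) \le \prod_{i=1}^m \tilde{K}_n(\xi_i, \xi_i; z_{n+1}) \le \prod_{i=1}^m C e^{-\delta \xi_i}.
\]
Since $\sum_m (C e^{-\delta t}/\delta)^m/m! < \infty$, dominated convergence applies to \eqref{eq:incl_excl} with $B = (s_n, \infty)$:
\[
  \Prob_n(\max(x_1, \dotsc, x_n) \le s_n) = 1 + \sum_{m \ge 1} \frac{(-1)^m}{m!} \int_{(t, \infty)^m} \tilde{R}^{(m)}_n\, d\xi_1 \dotsm d\xi_m \longrightarrow \det(I - A)_{L^2(t, \infty)}.
\]
This proves Theorem \ref{thm:edge}. \qed

\section{Proof of Theorem \ref{thm:bulk}} \label{sec:bulk}

Again let $c = \infty$ in part (a). Take $X = 2x\sqrt{n}$ and $N = n$. Then $\gamma_n = x/n \to 0$ and $c_n \to c$. For every fixed $j$, \eqref{eq:b_n} gives
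\[
  b_n \longrightarrow b = 1 - x^2 + \frac{1}{c} \log(1 - e^{-c}),
\]
where the last term is $0$ if $c = \infty$. By Lemma \ref{lem:kernel}\ref{enu:limit} and the substitution $r = v^2$,
\[
  \kappa \tilde{K}_n(\kappa\xi, \kappa\eta; z_{n+j}) \longrightarrow G(\xi, \eta) := \frac{\kappa}{\pi} \int_0^\infty f_c(v^2 - b) \cos(\kappa v (\xi - \eta))\, dv .
\]
The limit does not depend on $j$, so Theorem \ref{thm:comparison} yields
\[
  \lim_{n \to \infty} \left( \frac{\kappa}{\sqrt{n}} \right)^m R^{(m)}_n(x_1, \dotsc, x_m) = \det(G(\xi_i, \xi_j))_{i,j=1}^m .
\]
To identify $G$, put $u = \kappa v/\pi$. In part (a) we have $b = 1 - x^2 > 0$ and $\kappa = \pi/\sqrt{b}$, so
\[
  G(\xi, \eta) = \int_0^1 \cos(\pi(\xi - \eta) u)\, du = K_{\sin}(\xi, \eta).
\]
In part (b) we have $u = \sqrt{c}\, v$ and $e^{-cb} = e^{cx^2}/(e^c - 1)$, so
\[
  G(\xi, \eta) = \int_0^\infty \frac{\cos(\pi(\xi - \eta) u)}{1 + e^{-cb} e^{u^2}}\, du = K_{\mathrm{inter}} \Big( \xi, \eta; \frac{e^{cx^2}}{e^c - 1} \Big).
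\]
This proves Theorem \ref{thm:bulk}. \qed

\appendix

\section{The contour integral formulas} \label{sec:contour}

Here we recover \cite[Theorem 1]{LW}. From the proof of Lemma \ref{lem:occupation}, $1/Z_n = z_1 \dotsm z_n = q^{-n(n-1)/2} \prod_{l=1}^n (1 - q^l)$. Let
\[
  F(z) = \frac{1}{Z_n z^n} \prod_{k=0}^\infty (1 + q^k z).
\]
For $|J| = m$, the Laurent series
\[
  F(z) \prod_{k \in J} p_k(z) = \frac{w(J)}{Z_n} \sum_{l \ge 0} Z^J_l z^{l + m - n}
\]
has constant term $\Prob(J \subseteq \mathcal{S})$, which is $0$ if $m > n$. Its modulus is at most $F(|z|)\, |z|^m w(J)$. We may therefore multiply by $D_J^2$, sum over $J$, and integrate term by term around $0$. By \eqref{eq:R_expansion} and \eqref{eq:K_expansion},
\[
  R^{(m)}_n(x_1, \dotsc, x_m) = \frac{1}{2\pi i} \oint_0 F(z) \det(K(x_i, x_j; z))_{i,j=1}^m \frac{dz}{z}.
\]
The case $J = \emptyset$ shows that $F$ has constant term $1$. Substitution into \eqref{eq:incl_excl} now gives, for every measurable $B \subseteq \R$,
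\[
  \Prob_n(\text{no particle in } B) = \frac{1}{2\pi i} \oint_0 F(z) \det(I - K(\cdot, \cdot\,; z))_{L^2(B)} \frac{dz}{z}.
\]
Sums and integrals may be interchanged here because $\int_{\R^m} D_J^2 = m!$ and $\sum_J |z|^{|J|} w(J) = \prod_k (1 + q^k |z|) < \infty$.

\begin{thebibliography}{99}

\bibitem{BYD}
Hatem Barghathi, Jiangyong Yu, and Adrian Del~Maestro.
\newblock Theory of non-interacting fermions and bosons in the canonical ensemble, 2020.
\newblock arXiv:2007.15661.

\bibitem{BAT}
Simon Barthelm\'e, Pierre-Olivier Amblard, and Nicolas Tremblay.
\newblock Asymptotic equivalence of fixed-size and varying-size determinantal point processes, 2018.
\newblock arXiv:1803.01576.

\bibitem{BB}
Dan Betea and J\'er\'emie Bouttier.
\newblock The periodic Schur process and free fermions at finite temperature, 2018.
\newblock arXiv:1807.09022.

\bibitem{Bornemann}
Folkmar Bornemann.
\newblock On the scaling limits of determinantal point processes with kernels induced by Sturm--Liouville operators, 2011.
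\newblock arXiv:1104.0153.

\bibitem{Borodin}
Alexei Borodin.
\newblock Periodic Schur process and cylindric partitions.
\newblock {\em Duke Math. J.}, 140(3):391--468, 2007.

\bibitem{Curtiss}
J.~H. Curtiss.
\newblock A note on the theory of moment generating functions.
\newblock {\em Ann. Math. Statist.}, 13(4):430--433, 1942.

\bibitem{DLMS}
David~S. Dean, Pierre Le~Doussal, Satya~N. Majumdar, and Gr\'egory Schehr.
\newblock Noninteracting fermions at finite temperature in a $d$-dimensional trap: Universal correlations.
\newblock {\em Phys. Rev. A}, 94:063622, 2016.

\bibitem{DL}
Alix Deleporte and Gaultier Lambert.
\newblock Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators, 2021.
\newblock arXiv:2109.02121.

\bibitem{DSY}
Andreas Deuchert, Robert Seiringer, and Jakob Yngvason.
\newblock Bose--Einstein condensation in a dilute, trapped gas at positive temperature.
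\newblock {\em Comm. Math. Phys.}, 368:723--776, 2019.

\bibitem{Feller}
William Feller.
\newblock {\em An introduction to probability theory and its applications}, volume~II.
\newblock Wiley, New York, second edition, 1971.

\bibitem{Johansson}
Kurt Johansson.
\newblock From Gumbel to Tracy--Widom.
\newblock {\em Probab. Theory Related Fields}, 138(1-2):75--112, 2007.

\bibitem{LW}
Karl Liechty and Dong Wang.
\newblock Asymptotics of free fermions in a quadratic well at finite temperature and the Moshe--Neuberger--Shapiro random matrix model, 2017.
\newblock arXiv:1706.06653.

\bibitem{MNS}
Moshe Moshe, Herbert Neuberger, and Boris Shapiro.
\newblock Generalized ensemble of random matrices.
\newblock {\em Phys. Rev. Lett.}, 73(11):1497--1500, 1994.

\bibitem{Okounkov}
Andrei Okounkov.
\newblock Generating functions for intersection numbers on moduli spaces of curves.
\newblock {\em Int. Math. Res. Not.}, 2002(18):933--957, 2002.

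\bibitem{NIST}
Frank W.~J. Olver, Daniel~W. Lozier, Ronald~F. Boisvert, and Charles~W. Clark, editors.
\newblock {\em NIST handbook of mathematical functions}.
\newblock Cambridge University Press, Cambridge, 2010.

\bibitem{RS}
Simon Ruetz and Karin Schnass.
\newblock Bounds for matrices of inclusion probabilities in rejective sampling.
\newblock arXiv:2212.09391.

\bibitem{Suto}
Andr\'as S\"ut\H{o}.
\newblock Correlation inequalities for noninteracting Bose gases, 2003.
\newblock arXiv:math-ph/0309003.

\bibitem{TI}
H.~Tamura and K.~R. Ito.
\newblock A canonical ensemble approach to the fermion/boson random point processes and its applications, 2005.
\newblock arXiv:math-ph/0501053.

\end{thebibliography}

\end{document}
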